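\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Statistics of the Largest Spacings in Determinantal\\ Random Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Since the work of Macchi \cite{Ma}, determinantal random point processes have been the basic
model of a system of repelling particles. They describe free fermions and the eigenvalues of
many random matrices. Background can be found in the surveys \cite{S1}, \cite{HKPV}, \cite{Ly}.
This paper shows that the largest spacings of all such processes with a translation-invariant
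Hermitian kernel, in all dimensions, obey one and the same limit law.

Let $\xi$ be the random configuration in $\R^d$, $d\ge1$, with the correlation functions
\[
\rho_k(x_1,\dots,x_k)=\det\big(K(x_i,x_j)\big)_{i,j=1}^k .
\]
Here $K\not\equiv0$ is a continuous Hermitian kernel and $0\le K\le1$ as an operator on
$L^2(\R^d)$. Our main example is
\begin{equation}\label{transl}
K(x,y)=\int_{\R^d}e^{2\pi i(y-x)\cdot t}\phi(t)\,dt,\qquad 0\le\phi\le1,\quad \phi\in L^1(\R^d).
\end{equation}
We impose no further condition on $\phi$. In fact the proofs use only two properties of
\eqref{transl}, and these are our standing assumptions.
\begin{itemize}
\item[{\bf A}] For each $a\in\R^d$ there is a measurable function $c_a$ with $|c_a|=1$ and
$K(x+a,y+a)=c_a(x)K(x,y)\overline{c_a(y)}$.
\item[{\bf B}] The configurations $\xi$ and $-\xi$ have the same distribution.
\end{itemize}
The infinite Ginibre process also has these properties. By {\bf A}, the process is stationary,
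with intensity $\rho=K(x,x)>0$.

The study of extreme spacings began with Vinson \cite{Vi} and Soshnikov \cite{S2}. The latter
proved a Poisson limit for the \emph{smallest} spacings of the processes \eqref{transl} on the
line, under moment and decay conditions. The \emph{largest} spacings are harder, because they
are governed by the probability of a large hole and not by finitely many correlation
functions. Ben Arous and Bourgade \cite{BB} found their first order for the CUE and the GUE.
Feng and Wei \cite{FW} obtained the Gumbel fluctuations for these two ensembles, and Charlier
\cite{Ch} for unitary invariant ensembles. In the plane, Otto \cite{Ot}, Lopatto and Otto
\cite{LO} and Moreillon \cite{Mo} studied the largest nearest neighbor distance in the Ginibre
ensemble, and a Gumbel limit is proved in \cite{Mo}. The Gumbel laws of \cite{FW}, \cite{Ch},
\cite{Mo} rest on expansions of the logarithm of a hole probability down to the constant term.
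The general Poisson approximation of \cite{Ot} depends on the decay of the kernel. For a general
symbol $\phi$ neither such an expansion nor a rate of decay is available. Outside the
determinantal setting, the closest results are Janson's theorem \cite{Ja} on maximal spacings of
independent points in $\R^d$, and the work of Feng and Muirhead \cite{FM} on zeros of Gaussian
processes.

Put $R(x)=\operatorname{dist}(x,\xi)$. By a \emph{hole} we mean a local maximum $x$ of the
function $R$, and we call $R(x)$ its radius. On the line, the holes are the midpoints between
neighboring particles and the radii are the halves of the spacings. For a bounded Borel set
$A$, let $K_A$ be the restriction of $K$ to $L^2(A)$, and write
\[
D(A)=\Pr(\xi\cap A=\emptyset)=\det(1-K_A),\qquad F(A)=-\log D(A),
\]
\begin{equation}\label{gammadef}
\gamma_A(y)=\rho+\big\langle(1-K_A)^{-1}K(\cdot,y),K(\cdot,y)\big\rangle_{L^2(A)} .
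\end{equation}
For $y\notin A$, the number $\gamma_A(y)$ is the intensity at $y$ given that $A$ is empty. Let
$B_r$ be the open ball of radius $r$ centered at the origin, and let $d\omega$ be the surface
measure on $S^{d-1}$ (the counting measure if $d=1$). We define
\begin{equation}\label{nu}
\nu_r(d\omega)=r^{d-1}\gamma_{B_r}(r\omega)\,d\omega,\qquad
H(r)=\nu_r(S^{d-1})=\frac{d}{dr}F(B_r),
\end{equation}
\begin{equation}\label{theta}
\theta(r)=D(B_r)\,V(\nu_r),\qquad
V(\nu)=\frac1{2^dd!}\int|\det(\omega_1,\dots,\omega_d)|\,\nu(d\omega_1)\cdots\nu(d\omega_d).
\end{equation}
We shall see that $\theta$ is positive, continuous, and tends to zero at infinity. For large
$L$, let $r_L$ be the largest solution of
\[
L^d\,\theta(r_L)=1 .
\]
We can now state the main result.

\begin{theorem}\label{T1}
Let $d\ge1$ and let $K$ satisfy {\bf A} and {\bf B}. In particular, $K$ may be any kernel
\eqref{transl} with $\int\phi>0$. As $L\to\infty$, the point process
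\[
\eta_L=\sum_{\text{holes }x\in[0,L]^d}\delta_{\left(x/L,\;H(r_L)(R(x)-r_L)\right)}
\]
converges in distribution, on $[0,1]^d\times(-\infty,+\infty]$, to the Poisson process with
intensity $da\,e^{-y}dy$.
\end{theorem}

Let $R_L=\max_{x\in[0,L]^d}R(x)$ be the radius of the largest empty ball with center in the
cube. From Theorem \ref{T1} we deduce

\begin{theorem}\label{T2}
Under the same assumptions, for every real $y$,
\[
\lim_{L\to\infty}\Pr\big(H(r_L)(R_L-r_L)\le y\big)=\exp(-e^{-y}).
\]
Moreover, $c(\log L)^{1/(2d)}\le r_L\le C(\log L)^{1/d}$ for large $L$.
\end{theorem}

On the line the normalization is simple. Put $E(s)=D([0,s])$, and let $s_L$ be the largest
solution of $L|E'(s)|=1$. If $\Delta_L$ is the largest spacing with midpoint in $[0,L]$, then
\[
\frac{|E'(s_L)|}{E(s_L)}\,(\Delta_L-s_L)
\]
converges to the Gumbel law, whatever the symbol $\phi$. For an isotropic process in $\R^d$,
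\[
\theta(r)=\kappa_d\Big(\frac{\kappa_{d-1}H(r)}{2d\kappa_d}\Big)^dD(B_r),\qquad \kappa_d=|B_1| .
\]
For the Ginibre process this is $H(r)^2D(B_r)/4\pi$, with
$D(B_r)=\prod_{k\ge1}\Gamma(k,r^2)/\Gamma(k)$. The lower order in Theorem \ref{T2} is attained
by the sine process and by the Ginibre process, and the upper order whenever $\sup\phi<1$. Our
theorems concern infinite stationary processes and empty balls, so they do not contain the
results on finite matrices and nearest neighbors quoted above.

The method of proof uses no asymptotics of Fredholm determinants. Their place is taken by the
following inequality, which holds uniformly in the kernel and in the set.

\begin{theorem}\label{T3}
Let $K$ satisfy {\bf A}. Let $A\subset\R^d$ be open, bounded and convex, let $A'$ be a translate
of $A$, and suppose that $\varepsilon=\rho\,|A\setminus A'|\le1/32$. Then
\[
e^{-32\varepsilon}\le\frac{D(A\cup A')\,D(A\cap A')}{D(A)\,D(A')}\le1 .
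\]
\end{theorem}

The upper bound is the well-known negative correlation of holes. The lower bound says that the
two opposite edges of a hole are almost independent. Its strength is that $\varepsilon$ is the
\emph{unconditional} mean number of particles in $A\setminus A'$, which can be far smaller than
the conditional one. The proof is a non-asymptotic version of the argument behind Rakhmanov's
theorem on orthogonal polynomials \cite{Ra}, \cite{MNT}, in the matrix setting of \cite{DGK},
\cite{VA}.

In Section 2 we discuss conditional intensities and prove Theorem \ref{T3}. Section 3 contains
the proofs of Theorems \ref{T1} and \ref{T2}.

The letters $C$ and $c$ stand for positive constants, which may change from line to line and
never depend on $r$ or $L$. We write $|A|$ for the Lebesgue measure of $A$,
$h_X(\omega)=\sup_{x\in X}x\cdot\omega$ for the support function of $X$, and $[0,x]$ for the
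segment joining $0$ and $x$. Sums of sets are Minkowski sums.

\section{Hole Probabilities and Conditional Intensities}

We begin with some standard operator identities. The sets $A$, $A'$, $S$ below are bounded and
Borel. The operator $K_A$ is of trace class, with trace $\rho|A|$, so $F(A)\ge\rho|A|$.

We also have $\|K_A\|<1$, that is, $D(A)>0$. This follows from the translation argument of
\cite{AB}. If $\|K_A\|=1$, then $Kf=f$ for some $f\ne0$ supported in $A$. By {\bf A}, the
translates of $f$ along a unit segment, multiplied by suitable phases, are fixed by $K$ as well.
They are linearly independent, since their supports extend to different distances along the
segment. They are also supported in one bounded set. This contradicts the compactness of the
restriction of $K$ to that set.

Write $K(x,y)=\langle k_y,k_x\rangle$, where $y\mapsto k_y$ is a continuous map into a Hilbert
space, and put $T_A=\int_Ak_yk_y^*\,dy$. The operators $T_A$ and $K_A$ have the same nonzero
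eigenvalues. Define
\[
\Gamma_A(x,y)=\big\langle(1-T_A)^{-1}k_y,k_x\big\rangle .
\]
Then $\Gamma_A(y,y)=\gamma_A(y)$, as in \eqref{gammadef}. We see that $\gamma_A(y)\ge\rho$, that
$\gamma_A(y)$ increases with $A$, and that $\gamma_{A+a}(y+a)=\gamma_A(y)$. Since
$\|T_A-T_{A'}\|\le\rho|A\triangle A'|$, it depends continuously on $A$ and $y$.

Let $S\cap A=\emptyset$, and let $\Gamma_{A,S}$ be the operator on $L^2(S)$ with the kernel
$\Gamma_A$. It has the same nonzero eigenvalues as $(1-T_A)^{-1/2}T_S(1-T_A)^{-1/2}$. Hence, with
$\Delta=F(A\cup S)-F(A)$,
\[
\det(1-\Gamma_{A,S})=e^{-\Delta},\qquad 1-\|\Gamma_{A,S}\|\ge e^{-\Delta}.
\]
It follows that $1-T_{A\cup S}\ge e^{-\Delta}(1-T_A)$, and so
\begin{equation}\label{harnack}
\gamma_{A\cup S}(y)\le e^{\Delta}\gamma_A(y).
\end{equation}
By the resolvent identity,
$\gamma_{A\cup S}(y)-\gamma_A(y)=\langle(1-\Gamma_{A,S})^{-1}\Gamma_A(\cdot,y),\Gamma_A(\cdot,y)\rangle_{L^2(S)}$.
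Therefore
\begin{equation}\label{resolvent}
\int_S|\Gamma_A(x,y)|^2dx\le\gamma_{A\cup S}(y)-\gamma_A(y)\le e^{\Delta}\int_S|\Gamma_A(x,y)|^2dx .
\end{equation}

Next, $\Delta=\int_0^1\tr\big((1-T_A-tT_S)^{-1}T_S\big)dt$ lies between $\int_S\gamma_A$ and
$\int_S\gamma_{A\cup S}$. Let $u$ be a bounded measurable function on $S$ whose level sets are
null. Cutting $S$ into thin layers and passing to the limit, we get
\begin{equation}\label{sweep}
F(A\cup S)-F(A)=\int_S\gamma_{A\cup\{u<u(y)\}}(y)\,dy .
\end{equation}
We refer to \eqref{sweep} as \emph{sweeping} $S$ by $u$. It gives the formula for $H$ in
\eqref{nu}. Together with the monotonicity of $\gamma_A$, it gives
\begin{equation}\label{super}
F(A\cup A')+F(A\cap A')\ge F(A)+F(A').
\end{equation}
The bounds on $\Delta$ also show that, outside $A$, the function $\gamma_A$ is determined by the
hole probabilities. So by {\bf B} the measure $\nu_r$ is even.

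The first lemma will replace the decay of correlations.

\begin{lemma}\label{Lcov}
If $A\cap A'=\emptyset$, then
\[
0\le D(A)D(A')-D(A\cup A')\le D(A)\,e^{1-\rho|A'|}\int_{A'}(\gamma_A(y)-\rho)\,dy .
\]
Furthermore, $\int_{\R^d\setminus A}(\gamma_A(y)-\rho)\,dy\le\rho|A|$.
\end{lemma}

\begin{proof}
The first inequality is \eqref{super}. We have $\Gamma_{A,A'}=K_{A'}+G$, where $G\ge0$ and
$\tr G=\int_{A'}(\gamma_A-\rho)$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of
$K_{A'}$. Since $\det(1-X)\ge1-\tr X$ for $0\le X\le1$,
\[
\frac{D(A\cup A')}{D(A)}=\det(1-K_{A'}-G)\ge D(A')\Big(1-\frac{\tr G}{1-\lambda_1}\Big).
\]
Also $D(A')/(1-\lambda_1)=\prod_{j\ge2}(1-\lambda_j)\le e^{1-\rho|A'|}$. This proves the second
inequality. Finally, if $S\cap A=\emptyset$, then $T_S\le1-T_A$, and hence
$\int_S(\gamma_A-\rho)=\tr\big(T_A(1-T_A)^{-1}T_S\big)\le\tr T_A=\rho|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
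The upper bound is \eqref{super}. We first reduce the lower bound to a statement about matrix
polynomials.

Let $A'=A+x$, $x\ne0$, and $S=A\setminus A'$. By convexity, the sets $S+jx$, $j\in\mathbb Z$, are
disjoint. For $y\in S$, the integers $j$ with $y+jx\in A$ form an interval
$\{0,\dots,n(y)-1\}$, and every point of $A$ is of this form. The unitary operator
$(\tau f)(y+x)=c_x(y)f(y)$ commutes with $K$.

Choose orthonormal functions $f_1,\dots,f_m$ such that $f_i$ is supported in a level set
$\{y\in S:n(y)=n_i\}$. The functions $\tau^jf_i$ are orthonormal, and the matrix of $1-K$ on
them is block Toeplitz. Its symbol is an $m\times m$ matrix function $w$ on the unit circle with
\begin{equation}\label{w}
0\le w\le1,\qquad\int\tr(1-w)=\sum_i\langle Kf_i,f_i\rangle\le\varepsilon .
\end{equation}
In this proof, integrals are taken over the unit circle with respect to the normalized arc
length. We identify $\tau^jf_i$ with the vector monomial $z^je_i$, and we give the
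$\mathbb C^m$-valued polynomials the inner product $\int q^*wp$. It is positive definite, because
$D>0$ on bounded sets. Consider the four spaces spanned by the monomials $z^je_i$ with
\[
\mathcal P_0:\ 1\le j<n_i,\qquad \mathcal P_-:\ 0\le j<n_i,\qquad
\mathcal P_+:\ 1\le j\le n_i,\qquad \mathcal P:\ 0\le j\le n_i .
\]
As the $f_i$ run through an orthonormal basis of $L^2(S)$, the Gram determinants of these four
families of monomials converge to $D(A\cap A')$, $D(A)$, $D(A')$ and $D(A\cup A')$ respectively.

Let $\Phi(z)$ and $\Psi(z)$ be $m\times m$ matrix polynomials whose columns are orthonormal bases
of $\mathcal P_-\ominus\mathcal P_0$ and $\mathcal P_+\ominus\mathcal P_0$. Put
$\alpha=\int\Phi^*w\Psi$. Taking the Schur complement with respect to $\mathcal P_0$, we see that
the ratio of Gram determinants corresponding to the ratio in the theorem is
$\det(1-\alpha^*\alpha)$. We shall prove that
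\begin{equation}\label{alpha}
\tr\alpha^*\alpha\le16\varepsilon .
\end{equation}
This is enough, since $1-t\ge e^{-2t}$ for $0\le t\le1/2$.

Let $\mathcal K(z,\zeta)$ be the reproducing kernel of $\mathcal P_-$. Multiplication by $z$ is an
isometry of $\mathcal P_-$ onto $\mathcal P_+$, so the reproducing kernel of $\mathcal P_+$ is
$z\bar\zeta\mathcal K(z,\zeta)$. Subtracting one from the other, we obtain the
Christoffel--Darboux formula
\begin{equation}\label{CD}
\Phi(z)\Phi(\zeta)^*-\Psi(z)\Psi(\zeta)^*=(1-z\bar\zeta)\,\mathcal K(z,\zeta).
\end{equation}
The space $\mathcal P_-$ contains the constants, so $\mathcal K(z,z)$ is positive definite. By
\eqref{CD}, $\Phi$ is invertible for $|z|<1$, $\Psi$ is invertible for $|z|>1$, and
$\Phi\Phi^*=\Psi\Psi^*$ for $|z|=1$. Both are invertible on the circle too. Indeed, if
$|\zeta|=1$ and $\Phi(\zeta)^*b=0$, then $\Psi(\zeta)^*b=0$. Hence $\mathcal K(\cdot,\zeta)b=0$,
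and so $b=0$.

On the circle put $W=(\Phi\Phi^*)^{-1}=(\Psi\Psi^*)^{-1}$. We claim that
\begin{equation}\label{BS}
\int\Phi^*W\Psi=0,\qquad\int W=\int w .
\end{equation}
The first integral equals $\int\Phi^{-1}\Psi=\Phi(0)^{-1}\Psi(0)$, and $\Psi(0)=0$. For the second
identity, let $p\in\mathcal P_-$ and $|\zeta|<1$. By \eqref{CD},
\[
\int\mathcal K(z,\zeta)^*W(z)p(z)=\Phi(\zeta)\int\frac{\Phi^{-1}p}{1-\bar z\zeta}
-\Psi(\zeta)\int\frac{\Psi^{-1}p}{1-\bar z\zeta}.
\]
The first term equals $p(\zeta)$ by Cauchy's formula. To treat the second, write
$\Psi=\operatorname{diag}(z^{n_i})(\Psi_\infty+O(1/z))$ at infinity. The matrix $\Psi_\infty$ is
invertible, since no nontrivial combination of the columns of $\Psi$ lies in $\mathcal P_0$. Thus
$\Psi^{-1}p$ is analytic for $|z|\ge1$ and vanishes at infinity, and the second term is zero. So
$\mathcal K$ reproduces $\mathcal P_-$ for the weight $W$ as well. Consequently $w$ and $W$ define
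the same inner product on $\mathcal P_-$. Applying this to the constants, we get \eqref{BS}.

Now put $\Sigma=W^{1/2}$ and $Y=w^{1/2}\Sigma^{-1}$, and write $\|X\|_2^2=\int\tr X^*X$. We have
$\|Y\|_2^2=\int\tr\Phi^*w\Phi=m$. By \eqref{w}, \eqref{BS} and the inequality $w^{1/2}\ge w$,
\[
\|Y-\Sigma\|_2^2=m+\int\tr w-2\int\tr w^{1/2}\le\varepsilon,\qquad
\|1-w^{1/2}\|_2^2\le\int\tr(1-w)\le\varepsilon .
\]
Since $(Y-1)(1+\Sigma)=(Y-\Sigma)+(w^{1/2}-1)$ and $\Sigma\ge0$, it follows that
$\|Y-1\|_2\le2\sqrt\varepsilon$.

The matrices $\Phi_0=\Sigma\Phi$ and $\Psi_0=\Sigma\Psi$ are unitary on the circle, and
$\int\Phi_0^*\Psi_0=0$ by \eqref{BS}. Hence
\[
\alpha=\int(Y\Phi_0)^*Y\Psi_0=\int\big((Y-1)\Phi_0\big)^*Y\Psi_0+\int\Phi_0^*(Y-1)\Psi_0 .
\]
The columns of $Y\Psi_0=w^{1/2}\Psi$ are orthonormal in the unweighted space $L^2$, and so are
the columns of $\Phi_0$. By Bessel's inequality, each of the last two integrals has
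Hilbert--Schmidt norm at most $\|Y-1\|_2$. This proves \eqref{alpha}.
\end{proof}

We close the section with two rough consequences. Put
\[
\gamma(r,\omega)=\gamma_{B_r}(r\omega),\qquad\bar\gamma(r)=F(B_{8r})/|B_{4r}| .
\]

\begin{lemma}\label{Lrough}
{\rm(i)} For $r\ge1$ we have $F(B_r)\le Cr^{2d}$ and $\bar\gamma(r)\le Cr^d$. If $A\subset B_{2r}$
is convex and $y\in\overline{B_{2r}}$ is not an interior point of $A$, then
$\gamma_A(y)\le\bar\gamma(r)$. If $A\subset A'\subset B_{2r}$ are nonempty and convex, then
\begin{equation}\label{nested}
F(A')-F(A)\le\bar\gamma(r)\,|A'\setminus A| .
\end{equation}

{\rm(ii)} As $r\to\infty$, the function $\gamma(r,\omega)$ increases, uniformly in $\omega$, to a
limit $\gamma_\infty\in[\rho,+\infty]$ which does not depend on $\omega$. If $A$ lies in a closed
half-space whose boundary contains $y$, then $\gamma_A(y)\le\gamma_\infty$. Also
$\bar\gamma(r)\le2^d\gamma_\infty$.
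\end{lemma}

\begin{proof}
(i) Let $a_n=F\big((0,\ell)^{d-1}\times(0,n\delta)\big)$, where $\delta=(32\rho\ell^{d-1})^{-1}$.
Then $a_0=0$ and $a_1\le-\log(1-1/32)\le1$. Theorem \ref{T3} gives $a_{n+1}-2a_n+a_{n-1}\le1$.
So $a_n\le n^2$, and $F((0,\ell)^d)\le(1+32\rho\ell^d)^2$. This gives the first two bounds.

If $A$ and $y$ are as stated, then, up to a null set, $A$ lies in a half-ball
$\{q:|q-y|<4r,\ (q-y)\cdot\omega<0\}$. Sweep $B_{8r}$ by the function $u(q)=q\cdot\omega$. At each
point of $B_{4r}$, the set already swept contains the corresponding translate of this half-ball.
Hence $F(B_{8r})\ge\gamma_A(y)|B_{4r}|$. To get \eqref{nested}, sweep $A'\setminus A$ by the
distance to $A$.

(ii) We have $\gamma(r,\omega)=\gamma_{B_r-r\omega}(0)$, and the balls $B_r-r\omega$ increase to the
half-space $\{q\cdot\omega<0\}$. So $\gamma(r,\omega)$ increases to a limit
$\gamma_\infty(\omega)$. By continuity, $\gamma_A(0)\le\gamma_\infty(\omega)$ for every bounded
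subset $A$ of the closed half-space. Sweeping $B_s$ in two directions $\omega'$ and $\omega$, we
get
\[
\gamma(r,\omega')\,|B_{s-2r}|\le F(B_s)\le\gamma_\infty(\omega)\,|B_s| .
\]
Letting $s\to\infty$, and then $r\to\infty$, shows that $\gamma_\infty(\omega)$ is constant. The
convergence is uniform by Dini's theorem, applied to $1/\gamma(r,\omega)$. The bound on
$\bar\gamma$ follows from the last display.
\end{proof}

\section{Proof of the Main Result}

Here is the plan. Suppose that a large ball is empty. We show that $F$ is asymptotically linear
under small deformations of this ball (Lemmas \ref{Ldir} and \ref{Llin}). This has two
consequences. First, $\theta$ decays exponentially on the scale $1/H$ (Lemma \ref{Lslow}).
Second, the centers of the nearby empty balls fill a set which looks like the zero cell of a
Poisson hyperplane tessellation. From this we find the probability that a cube of moderate size
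contains a large hole (Lemmas \ref{Lmean} and \ref{Lblock}). Finally, Lemma \ref{Lcov} shows that
different cubes are almost independent.

Throughout, $r$ is large and $B=B_r$. Shifts of $B$ are measured in the norm
\[
\|x\|_r=\int(x\cdot\omega)_+\,\nu_r(d\omega),
\]
which increases with $r$. The number $H(r)$ is a constant multiple of the average of $\|\cdot\|_r$
over the unit sphere. The number $V(\nu_r)$ is the volume of the convex body (a zonoid) with the
support function $\frac12\|\cdot\|_r$; see \cite{SW}. By Lemma \ref{Lrough},
\begin{equation}\label{poly}
cr^{d-1}|x|\le\|x\|_r\le H(r)|x|,\qquad H(r)\le Cr^{2d-1},\qquad c\le V(\nu_r)\le H(r)^d .
\end{equation}
Together with $\rho|B_r|\le F(B_r)\le Cr^{2d}$, this shows that $\theta(r)\to0$. It also gives the
bounds on $r_L$ in Theorem \ref{T2}, since $F(B_{r_L})=d\log L+\log V(\nu_{r_L})$.

Put $\delta_r=\max\{|x|:\|x\|_r\le1\}$. Then $\delta_r\le Cr^{1-d}$ and
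\begin{equation}\label{curv}
\bar\gamma(r)\,r^{d-2}\delta_r^2\to0 .
\end{equation}
Indeed, if $\gamma_\infty<\infty$, then $\bar\gamma$ is bounded. If $\gamma_\infty=\infty$, then
$r^{d-1}\delta_r\to0$ by Lemma \ref{Lrough}(ii), while $\bar\gamma(r)\le Cr^d$.

We first consider shifts in a single direction. Define
\[
I_r(x)=\int(-x\cdot\omega)_+\,r^{d-1}\big(\gamma_{B+[0,x]}(r\omega)-\gamma(r,\omega)\big)\,d\omega .
\]

\begin{lemma}\label{Ldir}
{\rm(i)} For every $x$, \ $\|x\|_r\le F(B+[0,x])-F(B)\le\|x\|_r+I_r(x)$.

{\rm(ii)} For every fixed $M$, \ $\sup\{I_r(x):\|x\|_r\le M\}\to0$ as $r\to\infty$.

{\rm(iii)} If $|x|<2r$ and $\|x\|_r\ge1$, then
$D(B\cup(B+x))\le D(B)\exp(-c\|x\|_r^{1/2})$.
\end{lemma}

\begin{proof}
Let $e=-x/|x|$. For $y\perp e$ with $|y|<r$, put $a=a(y)=\sqrt{r^2-|y|^2}$. For $t>-2r$ let
\[
B^t=\{y+se:\ -a<s<a+t\},\qquad f(t)=F(B^t).
\]
Thus $B^t=B+[0,te]$ for $t\ge0$, and $B^t=B\cap(B+te)$ for $t<0$. Sweeping by $s-a(y)$ and
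translating, we get
\[
f'(t)=\int_{2a>-t}\gamma_{B^t-te}(y+ae)\,dy .
\]
The sets $B^t-te$ increase with $t$, so $f$ is convex. The substitution $y+ae=r\omega$ shows that
$f'(0)=\|e\|_r$ and $I_r(x)=|x|\,(f'(|x|)-f'(0))$. This proves (i).

Next we show that
\begin{equation}\label{lip}
f'(t)-f'(t')\le C_1r^{d-1}\big(1+r^{d-1}(t-t')\big),\qquad -r/2\le t'\le t\le r/2 ,
\end{equation}
with $C_1$ independent of $e$. Let $\delta=(32\rho\kappa_{d-1}r^{d-1})^{-1}$ and $|t|\le3r/4$. Apply
Theorem \ref{T3} to $A=B^t$ and $A'=A+\delta e$. The intersection of these sets is a translate of
$B^{t-\delta}$. Their union contains the convex set $A^*$ formed by those chords of $B^{t+\delta}$
for which $2a+t>\delta$.

The remaining chords of $B^{t+\delta}$ have $|2a+t|\le\delta$, so their length is at most
$2\delta$. For them $a\le r/2$. Hence the corresponding points $y$ fill a set of measure at most
$C\delta r^{d-2}$, which is empty if $d=1$. By \eqref{nested},
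$F(B^{t+\delta})-F(A^*)\le C\bar\gamma(r)\delta^2r^{d-2}\le C$. Therefore
\[
f(t+\delta)-2f(t)+f(t-\delta)\le C .
\]
Summing these inequalities along a progression with step $\delta$, and using the convexity of
$f$, we obtain \eqref{lip}.

(ii) We have $|x|\le M\delta_r$. If $\gamma_\infty=\infty$, then $r^{d-1}\delta_r\to0$, and the claim
follows from \eqref{lip}. Suppose that $\gamma_\infty<\infty$. For $x\cdot\omega\le0$, the set
$B+[0,x]$ lies in a half-space whose boundary contains $r\omega$. So by Lemma \ref{Lrough}(ii),
$I_r(x)\le CM\sup_\omega(\gamma_\infty-\gamma(r,\omega))\to0$.

(iii) Put $t=|x|$, $n=\|x\|_r$ and $\mu=\|e\|_r/r^{d-1}$, so that $n=t\mu r^{d-1}$. By
\eqref{super}, it suffices to show that $f(0)-f(-t)\ge c\sqrt n$. Since $\gamma_A\ge\rho$,
\[
f(0)-f(-t)\ge\rho\,|B\setminus(B+x)|\ge ct\,r^{d-1}=cn/\mu .
\]
This settles the case $\mu\le\max(4C_1,\sqrt n)$. In the opposite case put $s_0=c_1\mu r^{1-d}$. As
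$\mu\le Cr^d$, we can fix $c_1\le1/(4C_1)$ so small that $s_0\le r/2$. By \eqref{lip},
$f'(-s)\ge\frac12\|e\|_r$ for $0\le s\le s_0$. Hence
$f(0)-f(-t)\ge\frac12\min(n,c_1\mu^2)\ge cn$.
\end{proof}

For an anisotropic kernel, the norm $\|\cdot\|_r$ may have very different sizes in different
directions. We therefore change coordinates. By John's ellipsoid theorem, there is a linear map
$\Lambda=\Lambda_r$ with
\[
|v|\le\|\Lambda v\|_r\le\sqrt d\,|v|,\qquad v\in\R^d .
\]
In particular, $|\Lambda v|\le\sqrt d\,\delta_r|v|$. Let $\tilde\nu_r$ be the image of the measure
$|\Lambda^T\omega|\,\nu_r(d\omega)$ under the map $\omega\mapsto\Lambda^T\omega/|\Lambda^T\omega|$. Then
\begin{equation}\label{change}
\int h_{\Lambda X}\,d\nu_r=\int h_X\,d\tilde\nu_r,\qquad V(\tilde\nu_r)=|\det\Lambda|\,V(\nu_r).
\end{equation}
Taking $X=[0,v]$, we see that the masses of the $\tilde\nu_r$ are bounded. We also see that every
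weak limit $\tilde\nu$ is even and satisfies $\int(v\cdot u)_+\tilde\nu(du)\ge|v|$, so that
$V(\tilde\nu)>0$. Call a sequence of radii $r\to\infty$ \emph{regular} if $\tilde\nu_r$ converges
weakly along it. Every sequence of radii tending to infinity has a regular subsequence.

\begin{lemma}\label{Llin}
Consider a regular sequence with the limit $\tilde\nu$. For every compact convex set $X\ni0$,
\begin{equation}\label{lin1}
F(B+\Lambda X)-F(B)\to\int h_X\,d\tilde\nu .
\end{equation}
For every finite set $X_0\ni0$,
\begin{equation}\label{lin2}
F\Big(\bigcup_{v\in X_0}(B+\Lambda v)\Big)-F(B)\to\int h_{X_0}\,d\tilde\nu .
\end{equation}
\end{lemma}

\begin{proof}
Let first $X=\conv\{v_1,\dots,v_k\}\ni0$, with distinct $v_i$. Put $x_i=\Lambda v_i$ and
$P=\Lambda X$, so that $\diam P\le C\delta_r$. Let $r'=(r^2-(\diam P)^2)^{1/2}$. Then
\begin{equation}\label{sandwich}
B_{r'}+P\subset\bigcup_i(B+x_i)\subset B+P,\qquad
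|(B+P)\setminus(B_{r'}+P)|\le Cr^{d-2}\delta_r^2 .
\end{equation}
The first inclusion holds because $\sum p_i|y-x_i|^2\le|y-\bar x|^2+(\diam P)^2$ for every convex
combination $\bar x=\sum p_ix_i$. By \eqref{nested} and \eqref{curv}, the relation \eqref{lin2}
follows from \eqref{lin1} for $X=\conv X_0$.

Let $x(\omega)$ be the point $x_i$ that maximizes $x_i\cdot\omega$. It is unique for almost every
$\omega$. Sweep $(B+P)\setminus B$ by $u(y)=\inf\{t\ge0:y\in B+tP\}$. If $h_P(\omega)>0$ and
$0<t<1$, then the point $y=r\omega+tx(\omega)$ has $u(y)=t$, and $\omega$ is the normal to $B+tP$ at
$y$. So the map $(\omega,t)\mapsto y$ is injective. Its Jacobian is $r^{d-1}h_P(\omega)$. By
Steiner's formula, its image covers $(B+P)\setminus B$ except for a set of volume
$O(r^{d-2}\delta_r^2)$. On that set the integrand in \eqref{sweep} is at most $\bar\gamma(r)$.
Thus, uniformly in $s\in[0,1]$,
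\begin{equation}\label{psi}
\psi(s):=F(B+sP)-F(B)=\int_0^s\!\!\int h_P(\omega)\,r^{d-1}\,
\gamma_{B+t(P-x(\omega))}(r\omega)\,d\omega\,dt+o(1).
\end{equation}
Since $B+t(P-x(\omega))\supset B$, we get $\liminf\psi(1)\ge\int h_Xd\tilde\nu$.

For the upper bound, assume that
\begin{equation}\label{generic}
\tilde\nu\{u:u\cdot(v_i-v_j)=0\}=0\qquad\text{for all }i\ne j .
\end{equation}
By translation invariance, $F(B+t(P-x(\omega)))-F(B)=\psi(t)$. So \eqref{resolvent} gives
\begin{equation}\label{J}
\gamma_{B+t(P-x(\omega))}(r\omega)-\gamma(r,\omega)\le e^{\psi(t)}J(\omega),\qquad
J(\omega)=\int_{(B+P-x(\omega))\setminus B}|\Gamma_B(y,r\omega)|^2dy .
\end{equation}
By \eqref{sandwich}, the domain of integration is covered by the balls $B+x_j-x(\omega)$ and a set
of volume $O(r^{d-2}\delta_r^2)$. On the latter set
$|\Gamma_B(y,r\omega)|^2\le\bar\gamma(r)\gamma(r,\omega)$. On the balls we use the first inequality
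in \eqref{resolvent}. Putting $G_x(\omega)=\gamma_{B+[0,x]}(r\omega)-\gamma(r,\omega)$, we obtain
\[
J(\omega)\le\sum_jG_{x_j-x(\omega)}(\omega)+o(1)\,\gamma(r,\omega).
\]

We claim that $\int h_P\,r^{d-1}J\,d\omega\to0$. Note that $h_P(\omega)\le C|\Lambda^T\omega|$. Fix
$i\ne j$, put $x=x_j-x_i$, and consider those $\omega$ for which $x(\omega)=x_i$. For them
$x\cdot\omega\le0$. Let $\beta>0$. The directions with $|x\cdot\omega|\ge\beta|\Lambda^T\omega|$
contribute at most $CI_r(x)/\beta$ to $\int h_P\,r^{d-1}G_x\,d\omega$. This tends to zero by Lemma
\ref{Ldir}(ii). For the other directions we use the bound $G_x(\omega)\le C\gamma(r,\omega)$, which
follows from \eqref{harnack} and Lemma \ref{Ldir}(i), (ii). Their contribution is at most
\[
C\,\tilde\nu_r\{u:|u\cdot(v_j-v_i)|\le\beta\}.
\]
By \eqref{generic}, the upper limit of this quantity tends to zero with $\beta$. The claim
follows.

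Now \eqref{psi} and \eqref{J} give, uniformly in $s\in[0,1]$,
\[
\psi(s)\le\int h_X\,d\tilde\nu+o(1)\,(1+e^{\psi(s)}).
\]
The function $\psi$ is continuous and $\psi(0)=0$. So for large $r$ it never reaches the value
$\int h_Xd\tilde\nu+1$, and consequently $\limsup\psi(1)\le\int h_Xd\tilde\nu$.

By Fubini's theorem, \eqref{generic} holds for almost all $(v_1,\dots,v_k)$. Hence a compact
convex set $X\ni0$ can be approximated from outside by polytopes satisfying \eqref{generic}. It can
be approximated from inside by polytopes containing $0$, and the lower bound did not use
\eqref{generic}. Since $F$ is monotone, \eqref{lin1} follows.
\end{proof}

\begin{lemma}\label{Lslow}
Let $r'=r+y/H(r)$. As $r\to\infty$, uniformly for $y$ in bounded subsets of $\R$,
\[
F(B_{r'})-F(B_r)-y\to0,\qquad \frac{H(r')}{H(r)}\to1,\qquad
\frac{\theta(r')}{\theta(r)}\,e^{y}\to1 .
\]
\end{lemma}

\begin{proof}
Let first $y=y_r\ge0$. It is enough to consider a regular sequence along which $y_r\to y_0$. The
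convex sets $X_r=\Lambda^{-1}\{x:|x|\le y/H(r)\}$ are uniformly bounded by \eqref{poly}. So we may
also assume that they converge to a compact convex set $X$. By \eqref{change},
$\int h_{X_r}d\tilde\nu_r=y$, and hence $\int h_Xd\tilde\nu=y_0$.

Fix $v\in\R^d$. Applying \eqref{lin1} to small neighborhoods of $X+[0,v]$, we get
\[
F(B_{r'}+[0,\Lambda v])-F(B_r)\le y+\|\Lambda v\|_r+o(1).
\]
On the other hand, $F(B_{r'})-F(B_r)\ge y$, because $H$ is increasing. Taking $v=0$ gives the first
assertion. For general $v$, Lemma \ref{Ldir}(i) now gives
\[
\|\Lambda v\|_r\le\|\Lambda v\|_{r'}\le\|\Lambda v\|_r+o(1).
\]
Pointwise convergence of norms is uniform on the unit sphere. Hence $\|x\|_{r'}/\|x\|_r\to1$
uniformly in $x\ne0$. It follows that $H(r')/H(r)\to1$ and $V(\nu_{r'})/V(\nu_r)\to1$, which proves
the other two assertions.

If $y<0$, then $r=r'+y'/H(r')$, where $y'=|y|H(r')/H(r)\in[0,|y|]$. It remains to apply the case
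just treated at the radius $r'$.
\end{proof}

\begin{lemma}\label{Lmean}
The mean number of holes of radius at least $r$ per unit volume is at most $(1+o(1))\,\theta(r)$.
\end{lemma}

\begin{proof}
Let $x$ be a hole of radius $s$, and let $x+s\omega_i$ be the particles nearest to it. If some
$v\ne0$ had $v\cdot\omega_i\le0$ for all $i$, then $R$ would strictly increase along $v$. So $0$ is an
interior point of $\conv\{\omega_i\}$. Almost surely no $d+2$ particles lie on a sphere, so there
are exactly $d+1$ vectors $\omega_0,\dots,\omega_d$.

The reduced Palm measure of $\xi$ at $y_0,\dots,y_d$ is determinantal, and its kernel is obtained
by projecting the vectors $k_y$ onto the orthogonal complement of $k_{y_0},\dots,k_{y_d}$; see
\cite{ST}. By Jacobi's identity for complementary minors, the density of having particles at
$y_0,\dots,y_d$ and no other particle in $A$ is therefore
\[
D(A)\det\big(\Gamma_A(y_i,y_j)\big)\le D(A)\prod_i\gamma_A(y_i).
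\]
The inequality here is Hadamard's. The change of variables $y_i=x+s\omega_i$ has the Jacobian
$s^{d^2-1}|\det((1,\omega_i))_{i=0}^d|$. If $0\in\conv\{\omega_i\}$, the last absolute value equals
$\sum_j|\det(\omega_i)_{i\ne j}|$. Hence the intensity of holes, with respect to $dx\,ds$, is at most
\[
\frac{D(B_s)}{(d+1)!}\int\mathbf 1\{0\in\operatorname{int}\conv\{\omega_i\}\}
\sum_{j=0}^d|\det(\omega_i)_{i\ne j}|\ \prod_{i=0}^d\nu_s(d\omega_i).
\]
The sum and the measure are invariant under the $2^{d+1}$ changes of sign of the $\omega_i$. The
indicator equals one for at most two of them. So the intensity is at most $H(s)\theta(s)$.

Put $r_0=r$ and $r_{k+1}=r_k+1/H(r_k)$. Then $r_k\to\infty$, since $H$ is locally bounded. By Lemma
\ref{Lslow}, uniformly in $k$ as $r\to\infty$,
\[
\theta(r_{k+1})=(e^{-1}+o(1))\,\theta(r_k),\qquad
\int_{r_k}^{r_{k+1}}H\theta\,ds=(1-e^{-1}+o(1))\,\theta(r_k).
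\]
Summing over $k$, we get $\int_r^\infty H\theta\,ds=(1+o(1))\theta(r)$.
\end{proof}

We shall also need a bound on the boundary of a large cube $Q$ of side $\ell$. Cover $\partial Q$ by
$C(\ell H(r))^{d-1}$ balls of radius $1/H(r)$. If $R\ge r$ somewhere in one of them, then the
concentric ball of radius $r-1/H(r)$ is empty. Since $H$ is increasing, this has probability at
most $eD(B_r)$. Thus
\begin{equation}\label{bdry}
\Pr\big(\max_{\partial Q}R\ge r\big)\le C(\ell H(r))^{d-1}D(B_r).
\end{equation}

\begin{lemma}\label{Lblock}
Let $Q$ be a closed cube of side $\ell=(1+o(1))r^{2d^2}$. Then, as $r\to\infty$,
\[
\Pr\big(\max_QR\ge r\big)=(1+o(1))\,\ell^d\theta(r),\qquad
\Pr\big(\max_{\partial Q}R\ge r\big)=o(\ell^d\theta(r)).
\]
\end{lemma}

\begin{proof}
The second relation follows from \eqref{bdry} and \eqref{poly}. If $R$ reaches the level $r$ in $Q$
but not on $\partial Q$, then $Q$ contains a hole of radius at least $r$. So the upper bound in the
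first relation follows from Lemma \ref{Lmean}.

For the lower bound we use the clump size identity of Aldous \cite{Al}. We may work along a
regular sequence. Let $\mathcal C=\{x:R(x)\ge r\}$ and $Q^*=Q-Q$. Then
\[
\mathbf 1\{\mathcal C\cap Q\ne\emptyset\}\ge\int_{\mathcal C\cap Q}\frac{dx}{|\mathcal C\cap(x+Q^*)|}.
\]
Let $\Pr_0$ and $\E_0$ refer to the conditioning on $0\in\mathcal C$, and put
$U_r=|\Lambda^{-1}(\mathcal C\cap Q^*)|$. By stationarity,
\begin{equation}\label{clump}
\Pr\big(\max_QR\ge r\big)\ge\frac{\ell^dD(B_r)}{|\det\Lambda|}\ \E_0\frac1{U_r}.
\end{equation}

Take a Poisson process on $S^{d-1}\times(0,\infty)$ with intensity $\tilde\nu(du)\,dt$. Let $Z$ be
the intersection of the half-spaces $\{v:v\cdot u\le t\}$ over its points $(u,t)$. Since $\tilde\nu$
is even and not concentrated on a great subsphere, $Z$ is the zero cell of a stationary Poisson
hyperplane tessellation. For such a tessellation $\E|Z|^{-1}$ is the intensity of cells, and this
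intensity is the volume of the associated zonoid (\cite{SW}, Sections 10.3 and 10.4). In our
notation,
\begin{equation}\label{zero}
\E|Z|^{-1}=V(\tilde\nu).
\end{equation}

By \eqref{lin2}, for all $v_1,\dots,v_k$,
\[
{\Pr}_0(\Lambda v_1,\dots,\Lambda v_k\in\mathcal C)\to
\exp\Big(-\int h_{\{0,v_1,\dots,v_k\}}\,d\tilde\nu\Big)=\Pr(v_1,\dots,v_k\in Z).
\]
Fix $M\ge1$. Integrating over $B_M^k$, we see that the moments of the bounded variables
$|\Lambda^{-1}\mathcal C\cap B_M|$ converge to those of $|Z\cap B_M|$. So these variables converge in
distribution. Note that $\Lambda B_M\subset Q^*$ for large $r$.

To control the rest of $U_r$, we use Lemma \ref{Ldir}(iii) for $|x|<2r$. For $|x|\ge2r$ we have
$\Pr_0(x\in\mathcal C)\le D(B_r)$ by \eqref{super}. Hence
\[
\E_0\big|\Lambda^{-1}(\mathcal C\cap Q^*)\setminus B_M\big|\le
\int_{|v|>M}e^{-c\sqrt{|v|}}\,dv+\frac{(2\ell)^dD(B_r)}{|\det\Lambda|}.
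\]
The last term tends to zero, since $|\det\Lambda|^{-1}\le CV(\nu_r)\le r^C$ and
$D(B_r)\le e^{-\rho|B_r|}$. Letting $M\to\infty$, we conclude that $U_r$ converges to $|Z|$ in
distribution. By Fatou's lemma and \eqref{zero}, $\liminf\E_0U_r^{-1}\ge V(\tilde\nu)$. Finally,
$V(\tilde\nu)=(1+o(1))|\det\Lambda|V(\nu_r)$ by \eqref{change}. Substituting into \eqref{clump}, we get
the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Now let $r=r_L$, $H=H(r_L)$, $s(y)=r+y/H$ and $\ell=r^{2d^2}$. Place in $[0,L]^d$ a regular array of
closed cubes $Q_j$ of side $\ell$, separated by corridors of width $4r$. Since $r=o(\ell)$ and
$\ell=o(L)$, the cubes fill all but a vanishing fraction of the volume. Let $La_j$ be the center of
$Q_j$.

In each cube take a grid with mesh between $1/(2rH)$ and $1/(rH)$. Let $Y_j$ be the maximum of
$H(R(x)-r)$ over the grid in $Q_j$. Since $R$ is $1$-Lipschitz, $Y_j$ differs from the maximum over
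the whole cube by at most $\sqrt d/r$. By Lemmas \ref{Lslow} and \ref{Lblock}, for every fixed $y$,
\begin{equation}\label{one}
\Pr(Y_j\ge y)=(1+o(1))\,(\ell/L)^d\,e^{-y}.
\end{equation}

We first prove the theorem for $\eta'_L=\sum_j\delta_{(a_j,Y_j)}$. Let $\mu$ be the measure
$da\,e^{-y}dy$. Let $\mathcal U$ be a finite union of sets of the form
$(\text{box})\times[y,y')$ or $(\text{box})\times[y,+\infty]$. By Kallenberg's criterion
(\cite{Re}, Proposition 3.22), it suffices to show that
\[
\E\,\eta'_L(\mathcal U)\to\mu(\mathcal U),\qquad \Pr(\eta'_L(\mathcal U)=0)\to e^{-\mu(\mathcal U)} .
\]
The first relation follows from \eqref{one}. Put $g_j=\mathbf 1\{(a_j,Y_j)\notin\mathcal U\}$. By
\eqref{one}, $\prod_j\E g_j\to e^{-\mu(\mathcal U)}$. So we have to compare $\E\prod_jg_j$ with
$\prod_j\E g_j$.

Let $\mathcal B_j$ be the family of open balls whose centers are the grid points of $Q_j$ and whose
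radii are $s(y)$, where $y$ runs over the finitely many levels that define $\mathcal U$. For large
$L$, balls from different families are disjoint. Let $N_j$ be the number of empty balls in
$\mathcal B_j$. The variable $g_j$ is determined by the list of these empty balls. Therefore
\[
|g_j(\xi)-g_j(\xi')|\le N_j(\xi)-N_j(\xi')\qquad\text{for }\xi\subset\xi',
\]
so that $N_j\pm g_j$ are decreasing functions of the configuration. The same holds for $N\pm G$,
where $N=\sum_{i<j}N_i$ and $G=\prod_{i<j}g_i$.

A determinantal process with a Hermitian kernel is negatively associated: two bounded decreasing
functions that depend on disjoint bounded regions have a nonpositive covariance \cite{Gh},
\cite{Ly}. Following Newman \cite{Ne}, we apply this to the four pairs $N\pm G$, $N_j\pm g_j$. Adding
the resulting inequalities in pairs gives $|\Cov(G,g_j)|\le-\Cov(N,N_j)$. By induction on $j$,
\[
\Big|\E\prod_jg_j-\prod_j\E g_j\Big|\le\sum_{i<j}\ \sum_{A\in\mathcal B_i,\ A'\in\mathcal B_j}
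\big(D(A)D(A')-D(A\cup A')\big).
\]
By \eqref{poly}, there are at most $L^dr^C$ balls in all, and each point lies in at most $r^C$ of
them. By Lemma \ref{Lslow} and \eqref{poly}, each of them has $D(A)\le CD(B_r)\le CL^{-d}$. Lemma
\ref{Lcov} now bounds the double sum by
\[
L^dr^C\cdot CL^{-d}\cdot e^{1-\rho|B_{r/2}|}\cdot r^C\rho|B_{2r}| ,
\]
which tends to zero. Thus $\eta'_L$ converges to the Poisson process.

It remains to pass from $\eta'_L$ to $\eta_L$. Fix $y$, and consider three counts. Let $n$ be the
number of holes in $[0,L]^d$ of radius at least $s(y)$. Let $n'$ be the number of $j$ with
$Y_j\ge y$. Let $n''$ be the number of $j$ with $Y_j\ge y$ and $\max_{\partial Q_j}R<s(y)$.

For each $j$ counted by $n''$, the maximum of $R$ over $Q_j$ is attained at a hole counted by $n$.
The corresponding point of $\eta_L$ is within $o(1)$ of $(a_j,Y_j)$, uniformly in $j$. In particular
$n''\le n$, and clearly $n''\le n'$. By \eqref{one} and Lemma \ref{Lblock}, both $\E n'$ and $\E n''$
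tend to $e^{-y}$. By Lemmas \ref{Lslow} and \ref{Lmean}, $\limsup\E n\le e^{-y}$. Hence $n=n'=n''$ with
probability tending to one. On this event, the points of $\eta_L$ and of $\eta'_L$ above the level $y$
are matched one to one, with displacements $o(1)$. Since $y$ is arbitrary, the two processes have
the same limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The bounds on $r_L$ were obtained after \eqref{poly}. By \eqref{bdry}, the probability that $R$
reaches the level $s(y)$ on the boundary of $[0,L]^d$ is at most $C(LH)^{d-1}L^{-d}$. This tends to
zero, because $H\le(\log L)^C$. Outside this event, $R_L\le s(y)$ holds exactly when $\eta_L$ has no
point above the level $y$. By Theorem \ref{T1}, the probability of that tends to $\exp(-e^{-y})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} D. Aldous, \emph{Probability Approximations via the Poisson Clumping Heuristic},
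Springer, 1989.

\bibitem{AB} W. O. Amrein, A. M. Berthier, On support properties of $L^p$-functions and their
Fourier transforms, \emph{J. Funct. Anal.} {\bf 24} (1977).

\bibitem{BB} G. Ben Arous, P. Bourgade, Extreme gaps between eigenvalues of random matrices,
\emph{Ann. Probab.} {\bf 41} (2013).

\bibitem{Ch} C. Charlier, Largest gaps between bulk eigenvalues of unitary-invariant random
Hermitian matrices, arXiv:2602.07524.

\bibitem{DGK} P. Delsarte, Y. Genin, Y. Kamp, Orthogonal polynomial matrices on the unit circle,
\emph{IEEE Trans. Circuits Syst.} {\bf 25} (1978).

\bibitem{FM} R. Feng, S. Muirhead, Poisson approximation of the largest gaps between zeros of a
stationary Gaussian process, arXiv:2605.22146.

\bibitem{FW} R. Feng, D. Wei, Large gaps of CUE and GUE, arXiv:1807.02149.

\bibitem{Gh} S. Ghosh, Determinantal processes and completeness of random exponentials: the
critical case, \emph{Probab. Theory Related Fields} {\bf 163} (2015).

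\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres, B. Vir\'ag, Determinantal processes and
independence, \emph{Probab. Surv.} {\bf 3} (2006).

\bibitem{Ja} S. Janson, Maximal spacings in several dimensions, \emph{Ann. Probab.} {\bf 15}
(1987).

\bibitem{LO} P. Lopatto, M. Otto, Maximum gap in complex Ginibre matrices, arXiv:2501.04611.

\bibitem{Ly} R. Lyons, Determinantal probability: basic properties and conjectures,
\emph{Proceedings of the International Congress of Mathematicians}, Seoul, 2014, Vol. IV.

\bibitem{Ma} O. Macchi, The coincidence approach to stochastic point processes,
\emph{Adv. Appl. Probab.} {\bf 7} (1975).

\bibitem{MNT} A. M\'at\'e, P. Nevai, V. Totik, Asymptotics for the ratio of leading coefficients of
orthonormal polynomials on the unit circle, \emph{Constr. Approx.} {\bf 1} (1985).

\bibitem{Mo} P. Moreillon, Largest bulk gap of the complex Ginibre ensemble, arXiv:2608.20101.

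\bibitem{Ne} C. M. Newman, Asymptotic independence and limit theorems for positively and
negatively dependent random variables, in \emph{Inequalities in Statistics and Probability}, IMS
Lecture Notes Monogr. Ser. {\bf 5}, 1984.

\bibitem{Ot} M. Otto, Couplings and Poisson approximation for stabilizing functionals of
determinantal point processes, arXiv:2402.08588.

\bibitem{Ra} E. A. Rakhmanov, On the asymptotics of the ratio of orthogonal polynomials. II,
\emph{Math. USSR Sb.} {\bf 46} (1983).

\bibitem{Re} S. I. Resnick, \emph{Extreme Values, Regular Variation, and Point Processes},
Springer, 1987.

\bibitem{SW} R. Schneider, W. Weil, \emph{Stochastic and Integral Geometry}, Springer, 2008.

\bibitem{ST} T. Shirai, Y. Takahashi, Random point fields associated with certain Fredholm
determinants I, \emph{J. Funct. Anal.} {\bf 205} (2003).

\bibitem{S1} A. Soshnikov, Determinantal random point fields, \emph{Russian Math. Surveys}
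{\bf 55} (2000).

\bibitem{S2} A. Soshnikov, Statistics of extreme spacings in determinantal random point processes,
arXiv:math/0506286.

\bibitem{VA} W. Van Assche, Rakhmanov's theorem for orthogonal matrix polynomials on the unit
circle, arXiv:math/0606334.

\bibitem{Vi} J. Vinson, \emph{Closest Spacing of Eigenvalues}, Ph.D. thesis, Princeton University,
2001.

\end{thebibliography}

\end{document}
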